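\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\intercal}

\begin{document}

\title{Nonparametric estimation of supercritical Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear Hawkes process with branching ratio above one, observed along a single path on $[0,T]$. A weighted least squares estimator recovers a $\beta$-H\"older kernel at the rate $T^{-\beta/(2\beta+1)}$. This rate is only logarithmic in the number of events, and we show that it is minimax. Under a condition on the Laplace transform of the kernel, the estimated branching ratio is asymptotically normal and efficient, with a variance that we find in closed form.
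\end{abstract}

\section{Introduction}

The statistical theory of linear Hawkes processes has been built for branching ratios below one, where a stationary version exists. This paper treats branching ratios above one. That is the regime of a growing epidemic, in which the branching ratio is the reproduction number and the normalized kernel is the density of the generation interval. The number of events then grows exponentially, but the growth rate fixes only one value of the Laplace transform of the kernel, see \cite{WL}. Joint estimation of the reproduction number and the generation interval from case counts was proposed in \cite{WP}. As far as we know, it has remained open whether the kernel, or even its integral, can be estimated consistently from one path without a parametric model, and how accurately. We answer these questions for univariate processes with a kernel of compact support.

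For subcritical processes much is known. Adaptive least squares estimators are studied in \cite{RS} and \cite{HRR}, posterior contraction in \cite{DRR}, and efficiency in \cite{DR} and \cite{DK}. The paper \cite{HM} gives minimax rates for the branching ratio under long memory. Scaling limits for branching ratios that increase to one are derived in \cite{JR}.

Less is known beyond the critical point. The paper \cite{DF} estimates the connection probability of a supercritical mean field network, and \cite{So} discusses detection and identifiability of supercritical episodes of limited length. In \cite{Ol} a parametric lifetime distribution of a Bellman--Harris process is estimated from the fluctuations of the population size. The closest results known to us concern finitely many parameters in discrete time. Weighted least squares for branching processes with immigration is treated in \cite{WW}, where the immigration mean is also seen not to be estimable in the supercritical case. For multitype processes see \cite{MT}. Consistency of least squares for autoregressions with arbitrary roots is proved in \cite{LW83}.

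We observe on $[0,T]$ a counting process $N$ that has no points before time $0$ and has intensity
\begin{equation}\label{model}
\lambda(t)=\nu+\int_{[0,t)}\mu(t-s)\,\dd N_s .
\end{equation}
The kernel $\mu\ge 0$ vanishes outside a known interval $[0,A]$, and the branching ratio is $R=\int\mu>1$. Functions $g$ on $[0,A]$ are extended by zero. We write $\|g\|$ for the $L^2$ norm and $\tilde g(z)=\int e^{-zu}g(u)\,\dd u$ for the Laplace transform. The zeros of
\[
a(z)=1-\tilde\mu(z)
\]
are called the roots. There is exactly one real root $\alpha>0$, and $N_T$ is of order $e^{\alpha T}$. We put $m=a'(\alpha)=\int ue^{-\alpha u}\mu(u)\,\dd u$.

Our method comes from Mammen's analysis of locally stationary Hawkes processes \cite{M}. There the kernel is fitted by splines through a weighted least squares criterion. The regressors are expanded in the martingale innovations by means of the resolvent, and this noise is shown to keep the design matrix nondegenerate. Nonstationarity is handled by the cluster representation of \cite{HO}. These tools remain useful here because the innovations, multiplied by $e^{-\alpha t/2}$, behave like stationary white noise.

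Two new difficulties arise. The resolvent is not integrable, so we bound the design matrix path by path and not in expectation. Moreover, each root with real part above $\alpha/2$ gives a direction in which even the normalized regressors explode. In such a direction the usual martingale bound is as large as the signal, and the usual spline bias is amplified exponentially. The threshold $\alpha/2$ is familiar from fluctuation theory, see \cite{KS} and \cite{IKM}. Our treatment of these directions borrows from \cite{LW82} and \cite{LW83}, and makes their arguments uniform in the position of the roots. We do not treat multivariate processes. For vector autoregressions least squares is known to fail at repeated explosive roots, see \cite{PM}.

Section \ref{secest} defines the estimator, Section \ref{secasy} states the results, and Section \ref{secproofs} contains the proofs.

\section{Estimation strategy}\label{secest}

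Let $S_J$ be the $J$-dimensional space of splines of order $r$ on $[0,A]$ with equidistant knots, and let $\psi_1,\dots,\psi_J$ be an orthonormal basis of it. For a bounded function $g$ on $[0,A]$ put
\[
Y_g(t)=\int_{[0,t)}g(t-s)\,\dd N_s,\qquad w_t=\frac1{1+N_{t-}} .
\]
The estimator $\hat\mu$ is the minimizer over $g\in S_J$ of
\[
\rho(g)=-2\int_0^T w_tY_g(t)\,\dd N_t+\int_0^T w_tY_g(t)^2\,\dd t .
\]
The weight $w_t$ takes the place of the localizing kernel in \cite{M}. It is asymptotically proportional to $1/\lambda(t)$. The baseline is left out of the fit because its share of the intensity dies out.

For $g=\sum_j\theta_j\psi_j$ the criterion equals $-2\hat\tau^\tr\theta+\theta^\tr\Delta\theta$, where
\[
\hat\tau_j=\int_0^Tw_tY_{\psi_j}(t)\,\dd N_t,\qquad
\Delta_{jj'}=\int_0^Tw_tY_{\psi_j}(t)Y_{\psi_{j'}}(t)\,\dd t .
\]
Thus $\hat\mu$ has coefficient vector $\Delta^{-1}\hat\tau$. If $\Delta$ is singular we set $\hat\mu=0$. The branching ratio is estimated by $\hat R=\int\hat\mu$. No knowledge of $\alpha$ or of the other roots is used.

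\section{Asymptotic analysis}\label{secasy}

Fix $\beta>0$ and $L>1$. The H\"older norm $\|\cdot\|_\beta$ on $[0,A]$ is the sum of the supremum norms of the derivatives of order $0,\dots,\lceil\beta\rceil-1$ and of the H\"older constant of the last one, with exponent $\beta-\lceil\beta\rceil+1$. Our assumptions are as follows.

\begin{itemize}
\item[(A1)] $1/L\le\nu\le L$, $\mu\ge0$ and $R\ge1+1/L$.
\item[(A2)] $\|\mu\|_\beta\le L$.
\item[(A3)] The order $r\ge\beta$ is fixed, $J/T\to0$, and $J\ge T^\delta$ for some $\delta>0$.
\item[(A4)] No root has real part $\alpha/2$. Furthermore, $J^2/T\to0$ and $TJ^{-2\beta}\to0$.
\end{itemize}

Let $\mathcal M$ be the set of all $(\nu,\mu)$ that satisfy (A1) and (A2). We call $(\nu,\mu)\in\mathcal M$ an inner point if $R>1+1/L$ and $\|\mu\|_\beta<L$. Assumption (A4) requires $\beta>1$ and is needed only for Theorem \ref{thm3} and its corollary.

\begin{theorem}\label{thm1}
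Under (A3), uniformly over $\mathcal M$,
\[
\|\hat\mu-\mu\|=O_P\Big(J^{-\beta}+\sqrt{J/T}\Big).
\]
For $J\asymp T^{1/(2\beta+1)}$ the error is $O_P(T^{-\beta/(2\beta+1)})$.
\end{theorem}

Since $\log N_T/T\to\alpha$ in probability, this rate is logarithmic in the number of events. By contrast, Lemma \ref{lem2} below shows that $\log(N_T/N_{T-1})$ estimates $\alpha$ with an exponentially small error. The next theorem says that the slow rate cannot be avoided, even locally.

\begin{theorem}\label{thm2}
Let $(\nu,\mu_0)$ be an inner point and let $\varepsilon>0$. There is $c>0$ such that
\[
\liminf_{T\to\infty}\ \inf_{\check\mu}\ \sup_\mu\ \P_{\nu,\mu}\big(\|\check\mu-\mu\|\ge cT^{-\beta/(2\beta+1)}\big)\ge1-\varepsilon .
\]
The infimum is over all estimators, and the supremum is over $\mu$ with $(\nu,\mu)\in\mathcal M$ and $\|\mu-\mu_0\|_\infty\le\varepsilon$. The baseline $\nu$ has no consistent estimator, even if $\mu$ is known.
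\end{theorem}

We turn to linear functionals. There are finitely many roots with real part above $\alpha/2$. Denote them by $z_1=\alpha,z_2,\dots,z_k$, repeated according to multiplicity. Let $G$ be the space of $g\in L^2[0,A]$ for which $\tilde g$ vanishes at these points, with multiplicity. For $g\in G$ and $f\in L^2[0,A]$ put
\[
\mathcal I(g)=\frac1{2\pi}\int_\R\Big|\frac{\tilde g(\alpha/2+\ii\omega)}{a(\alpha/2+\ii\omega)}\Big|^2\dd\omega,\qquad
\sigma^2(f)=\sup_{g\in G\setminus\{0\}}\frac{(\int fg)^2}{\mathcal I(g)} .
\]

\begin{theorem}\label{thm3}
Fix $(\nu,\mu)\in\mathcal M$ and $f\in L^2[0,A]$, and suppose (A3) and (A4).
\begin{itemize}
\item[(i)] $\sqrt T\int f(\hat\mu-\mu)\to\mathcal N(0,\sigma^2(f))$ in distribution. If $\sigma(f)=0$, then $\int f(\hat\mu-\mu)=O_P(e^{-cT})$ for some $c>0$.
\item[(ii)] If $(\nu,\mu)$ is an inner point and $\mu>0$ on $(0,A)$, then all estimators $\check\Phi_T$ satisfy
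\[
\lim_{b\to\infty}\liminf_{T\to\infty}\ \sup_{\mu'}\ T\,\E_{\nu,\mu'}\Big(\check\Phi_T-\int f\mu'\Big)^2\ge\sigma^2(f),
\]
where $\mu'$ runs over the kernels with $(\nu,\mu')\in\mathcal M$ and $\|\mu'-\mu\|_\infty\le b/\sqrt T$.
\end{itemize}
\end{theorem}

Thus a $k$-dimensional space of functionals, the orthogonal complement of $G$, is learned exponentially fast. For all others the best rate is $\sqrt T$. The branching ratio is of the second kind.

\begin{corollary}\label{cor1}
For fixed $(\nu,\mu)\in\mathcal M$, under (A3) and (A4),
\[
\sqrt{\log N_T}\,(\hat R-R)\to\mathcal N\big(0,\alpha\sigma^2(1)\big)
\]
in distribution, where
\[
\alpha\sigma^2(1)=\alpha^2m^2e^{\alpha A}\prod_{j=2}^k\Big|\frac{z_j}{z_j-\alpha}\Big|^2-(R-1)^2>0 .
\]
\end{corollary}

For example, if $\mu$ is constant on $[0,A]$ and $R=2$, then $k=1$, $\alpha A\approx1.594$, $\alpha m\approx0.594$ and $\alpha\sigma^2(1)\approx0.73$. With a million events the asymptotic standard error of $\hat R$ is still about $0.23$.

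\section{Proofs}\label{secproofs}

The class $\mathcal M$ is compact under uniform convergence. A bound in probability therefore holds uniformly over $\mathcal M$ once it holds along every sequence with $T\to\infty$ and $(\nu,\mu)\to(\nu_0,\mu_0)\in\mathcal M$. We fix such a sequence and suppress $T$ in the notation. The index $0$ refers to the limit, and all statements are meant for large $T$. The positive constants $C$ and $c$ may depend on the limit and may change from one occurrence to the next. We write w.h.p.\ for ``with probability tending to one''.

Three standard facts will be used.
\begin{itemize}
\item Splines satisfy $\|g\|_\infty\le C\sqrt J\|g\|$, and every $f$ is within uniform distance $CJ^{-\beta}\|f\|_\beta$ of $S_J$, see \cite{dB}.
\item Lenglart's inequality \cite[I.3.30]{JS}. Let $Q\ge0$ be adapted and c\`adl\`ag, let $Q'$ be adapted, continuous and increasing from zero, and let $\E Q_\tau\le\E Q'_\tau$ for all bounded stopping times. Then $\P(Q_T\ge x)\le y/x+\P(Q'_T\ge y)$. In particular, a vector martingale satisfies $|S_T|^2=O_P(b_T)$ whenever the trace of $\langle S\rangle_T$ is $O_P(b_T)$.
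\item The martingale central limit theorem \cite[Chapter VIII]{JS}. If the jumps of $S$ are bounded by constants that tend to zero and $\langle S\rangle_T\to\sigma^2$ in probability, then $S_T\to\mathcal N(0,\sigma^2)$.
\end{itemize}

Since $\mu$ is bounded, $N_t$ has finite mean. Define the martingale $M$ and the innovation $U$ by
\[
\dd M_t=\dd N_t-\lambda(t)\,\dd t,\qquad \dd U_t=\dd N_t-Y_\mu(t)\,\dd t=\dd M_t+\nu\,\dd t .
\]
All integrals against $M$ and $U$ over bounded intervals are pathwise Stieltjes integrals. For kernels $K,K'$ on $[0,\infty)$ and processes $X$ we write
\begin{gather*}
(K*\dd U)(t)=\int_{[0,t)}K(t-s)\,\dd U_s,\qquad
\|X\|_T^2=\int_0^Te^{-\alpha t}|X(t)|^2\dd t,\\
\langle K,K'\rangle_\alpha=\int_0^\infty e^{-\alpha u}K(u)K'(u)\,\dd u,\qquad |K|_\alpha^2=\langle K,K\rangle_\alpha .
\end{gather*}
Let $\chi=\sum_{n\ge1}\mu^{*n}$ be the resolvent. The equation $Y_\mu=\mu*\dd U+\mu*Y_\mu$ gives $Y_\mu=\chi*\dd U$. Hence
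\begin{equation}\label{innov}
Y_g=(g+g*\chi)*\dd U,\qquad g*\dd U=Y_g-\mu*Y_g .
\end{equation}
The first identity is the representation in \cite[Lemma 4]{M}. The second is its inverse.

We first separate the growing part of the resolvent. By the Riemann--Lebesgue lemma, $\tilde\mu_0(z)\to0$ as $|z|\to\infty$ in $\Re z\ge0$. So $a_0$ has finitely many zeros in this half-plane. Choose $\gamma\in(0,\alpha_0/2)$ such that none of them lies on the line $\Re z=\gamma$. Let $\mathcal K$ be the boundary of a large rectangle with left side on this line, such that $|\tilde\mu_0|\le1/2$ on the part of $\{\Re z\ge\gamma\}$ outside the open rectangle and off its left side.

We have $a\to a_0$ uniformly on $\Re z\ge 0$. By Rouch\'e's theorem, $a$ has a constant number $k$ of zeros $z_1=\alpha,z_2,\dots,z_k$ in $\Re z>\gamma$. They lie inside $\mathcal K$ and converge to those of $a_0$. Also $|a|\ge c$ on $\mathcal K$ and on the line $\Re z=\gamma$. Under (A4) we will choose $\gamma$ so that these are the roots listed in Section \ref{secasy}.

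Put $p(z)=\prod_j(z-z_j)$. Let $\Lambda$ be the real companion matrix of $p$ for which $e_1,\Lambda e_1,\dots,\Lambda^{k-1}e_1$ is the standard basis of $\R^k$. Define $\ell(g)\in\R^k$ and the process $Z$ by
\[
\ell(g)=\Big(\frac1{2\pi\ii}\oint_{\mathcal K}\frac{z^j\tilde g(z)}{a(z)}\,\dd z\Big)_{0\le j<k},\qquad
Z(t)=\int_{[0,t)}e^{\Lambda(t-s)}e_1\,\dd U_s .
\]
Clearly $|\ell(g)|\le C\|g\|$.

\begin{lemma}\label{lem1}
\begin{itemize}
\item[(i)] $|\chi(u)-e^{\alpha u}/m|\le Ce^{(\alpha-c)u}$ for $u\ge0$, with some $c<\alpha_0/2$.
\item[(ii)] There is a function $\kappa$ with $|\kappa(u,v)|\le Ce^{\gamma u}$ such that, for bounded $g$,
\[
Y_g=H_g*\dd U+\ell(g)^\tr Z,\qquad H_g(u)=g(u)+\int_0^A\kappa(u,v)g(v)\,\dd v .
\]
\item[(iii)] $\ell(g)=0$ if and only if $\tilde g/p$ is entire. In that case $H_g$ has Laplace transform $\tilde g/a$ on $\Re z>\gamma$.
\item[(iv)] For each $y\in\R^k$ there is $g\in S_J$ with $\ell(g)=y$ and $\|g\|_\infty\le C|y|$. The same holds with $C_c^\infty(0,A)$ in place of $S_J$.
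\end{itemize}
\end{lemma}

\begin{proof}
The continuous function $\chi-\mu$ has Laplace transform $\tilde\mu^2/a=1/a-2+a$ for $\Re z>\alpha$. By Plancherel's theorem, $\tilde\mu^2$ is integrable along vertical lines. We apply the inversion formula and move the line of integration to $\Re z=\gamma$. This gives
\[
|\chi(u)-\chi^f(u)|\le Ce^{\gamma u}\quad(u\ge0),\qquad
\chi^f(u)=\frac1{2\pi\ii}\oint_{\mathcal K}\frac{e^{zu}}{a(z)}\,\dd z\quad(u\in\R).
\]
We have $|\tilde\mu_0(z)|<1$ for $\Re z\ge\alpha_0$, $z\ne\alpha_0$. So the line can instead be stopped slightly to the left of $\alpha_0$, after passing only the simple pole $\alpha$. This proves (i).

Put
\[
F_g(u)=\int_0^Ag(v)\chi^f(u-v)\,\dd v=\frac1{2\pi\ii}\oint_{\mathcal K}e^{zu}\frac{\tilde g(z)}{a(z)}\,\dd z .
\]
This function solves $p(\partial)F_g=0$, and its first $k$ derivatives at zero form the vector $\ell(g)$. Hence $F_g(u)=\ell(g)^\tr e^{\Lambda u}e_1$. Now (ii) follows from \eqref{innov} with $H_g=g+g*\chi-F_g$ and $\kappa(u,v)=\chi(u-v)\mathbf 1_{\{u>v\}}-\chi^f(u-v)$.

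The sum of residues $F_g$ vanishes if and only if $\tilde g/a$ has no pole inside $\mathcal K$. In that case $H_g=g+g*\chi$, and (iii) follows by analytic continuation.

The functions $u^je^{-zu}$ are linearly independent on $[0,A]$. By (iii), the kernel of $\ell_0$ thus has codimension $k$. So there are $g_1,\dots,g_k\in C_c^\infty(0,A)$ which $\ell_0$ maps to a basis of $\R^k$. We have $\ell\to\ell_0$ in operator norm, and the $g_j$ are uniform limits of elements of $S_J$. This proves (iv).
\end{proof}

The next lemma describes the growth of the process. Part (i) of Lemma \ref{lem1} gives $\E\lambda(t)=\nu+\nu\int_0^t\chi\le Ce^{\alpha t}$, so that
\[
W=\frac1m\int_0^\infty e^{-\alpha s}\,\dd U_s
\]
exists as a limit in $L^2$ and has bounded second moment.

\begin{lemma}\label{lem2}
We have $W>0$ almost surely, $1/W=O_P(1)$, and
\begin{gather}
\E\big(e^{-\alpha t}\lambda(t)-W\big)^2\le Ce^{-2ct},\label{l2}\\
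\sup_{t\ge0}e^{ct}\Big(|e^{-\alpha t}\lambda(t)-W|+|\alpha e^{-\alpha t}N_t-W|\Big)=O_P(1).\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Write
\[
\lambda(t)-We^{\alpha t}=\nu+\big((\chi-e^{\alpha\,\cdot}/m)*\dd U\big)(t)-\frac1m\int_{[t,\infty)}e^{\alpha(t-s)}\dd U_s .
\]
By the martingale isometry and Lemma \ref{lem1}(i), each term has $L^2$ norm at most $Ce^{(\alpha-c)t}$. This is \eqref{l2}.

Next use $N_t=\int_0^t\lambda+M_t$ and Doob's inequality. They show that $\sup_{t\le n}|N_t-We^{\alpha t}/\alpha|$ has $L^2$ norm at most $Ce^{(\alpha-c)n}$. Summation over $n$ gives
\[
\xi=\sup_te^{-(\alpha-c/2)t}|N_t-We^{\alpha t}/\alpha|=O_P(1).
\]
For $t\ge A$ we have $\lambda(t)-\nu-We^{\alpha t}=\int_{[0,t)}\mu(t-s)\,\dd(N_s-We^{\alpha s}/\alpha)$. Approximate $\mu$ by a step function with steps of length of order $h$. The integral is then bounded by
\[
Ch^{\beta\wedge1}(N_t+|W|e^{\alpha t})+Ch^{-1}\xi e^{(\alpha-c/2)t}.
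\]
The choice $h=e^{-ct/4}$ yields \eqref{sup} with a smaller $c$. For $t<A$ we use $\lambda(t)\le L(1+N_A)$.

For the lower bound on $W$ we use the cluster representation \cite{HO}. The families whose ancestors are born in $[j,j+1)$, shifted back by $j$, form independent Hawkes processes with kernel $\mu$ and baseline $\nu\mathbf 1_{[0,1)}$. By the proof of \eqref{l2}, their intensities multiplied by $e^{-\alpha t}$ have limits $W_j\ge0$ in $L^2$. These satisfy $\E W_j=\nu(1-e^{-\alpha})/(m\alpha)\ge c$ and $\E W_j^2\le C$. The Paley--Zygmund inequality gives $\P(W_j\ge c)\ge c$. Since $W\ge\sum_{j<n}e^{-\alpha j}W_j$, we obtain $\P(W<ce^{-\alpha n})\le(1-c)^n$ for every $n$.
\end{proof}

We record some consequences. We always have $\lambda\ge\nu$ and $w_t\lambda(t)\le L$. Let $v$ be one of the weights $w$, $w^2\lambda$, $1/\lambda$, and let $\bar v$ be $\alpha$, $\alpha^2$, $1$, respectively. Lemma \ref{lem2} gives
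\begin{equation}\label{weights}
\sup_t\Big(e^{\alpha t}v_t+\frac1{e^{\alpha t}v_t}\Big)=O_P(1),\qquad
\sup_te^{ct}\Big|e^{\alpha t}v_t-\frac{\bar v}W\Big|=O_P(1).
\end{equation}
It also gives
\begin{equation}\label{count}
\int_0^Te^{-\alpha s}\,\dd N_s=WT+O_P(1).
\end{equation}

We now bound linear and quadratic statistics of the innovations.

\begin{lemma}\label{lem3}
Let $K,K_1,\dots,K_n$ be deterministic and locally bounded. They and $n$ may depend on $T$. Then
\begin{gather}
\E(K*\dd U)(t)^2\le Ce^{\alpha t}|K|_\alpha^2,\label{lin1}\\
\sum_{j=1}^n\Big(\int_0^Tv_t\,(K_j*\dd U)(t)\,\dd M_t\Big)^2=O_P\Big(T\sum_{j=1}^n|K_j|_\alpha^2\Big)\label{lin2}
\end{gather}
for $v_t=w_t$ and for $v_t=e^{-\alpha t}$. Both bounds also hold with $M$ in place of $U$.
\end{lemma}

\begin{proof}
For $M$, the bound \eqref{lin1} follows from the isometry. The drift $\nu\int_0^tK$ is handled by the Cauchy--Schwarz inequality. By \eqref{weights}, the predictable variations of the martingales in \eqref{lin2} add up to at most $O_P(1)\sum_j\|K_j*\dd U\|_T^2$. Now apply \eqref{lin1} and Lenglart's inequality.
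\end{proof}

\begin{lemma}\label{lem4}
\begin{itemize}
\item[(i)] Uniformly in $g\in S_J$,
\[
\|g*\dd U\|_T^2=WT|g|_\alpha^2+O_P(\sqrt{JT})\|g\|^2 .
\]
\item[(ii)] Let $S$ be a deterministic $n$-dimensional space of bounded functions on $[0,A]$, let $g'$ be deterministic and bounded, and let $v$ be a weight from \eqref{weights}. Uniformly in $g\in S$,
\[
\int_0^Tv_t\,(H_g*\dd U)(H_{g'}*\dd U)\,\dd t=\bar v\,T\langle H_g,H_{g'}\rangle_\alpha+O_P(\sqrt{nT})\|g\|\|g'\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $(K,K')$ be $(g,g)$ in case (i) and $(H_g,H_{g'})$ in case (ii). In case (i) put $n=J$ and $g'=g$. In both cases $|K(u)|\le|g(u)|+C\|g\|e^{\gamma u}$, and similarly for $K'$. Let $M^T$ be $M$ stopped at $T$. We write the product as a double integral and separate the diagonal:
\begin{multline}\label{quad}
\int_0^\infty e^{-\alpha t}(K*\dd M^T)(K'*\dd M^T)\,\dd t\\
=\langle K,K'\rangle_\alpha\int_0^Te^{-\alpha s}\dd N_s+\int_0^Te^{-\alpha s}(q*\dd M)(s)\,\dd M_s,
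\end{multline}
where $q(x)=\int_0^\infty e^{-\alpha u}\{K(u)K'(u+x)+K'(u)K(u+x)\}\,\dd u$. We have $|q(x)|\le C\|g\|\|g'\|e^{\gamma x}$, and hence $|q|_\alpha\le C\|g\|\|g'\|$. The first term on the right is given by \eqref{count}.

We claim that the second term is $O_P(\sqrt{nT})\|g\|\|g'\|$. In case (ii), $q$ is linear in $g$, and we apply \eqref{lin2} to an orthonormal basis of $S$. In case (i), $q$ is supported on $[0,A]$. Integration piece by piece shows that on each knot interval $q(x)=P_1(x)+e^{\alpha x}P_2(x)$, with polynomials of degree at most $2r-2$. So $q$ lies in a deterministic space of dimension at most $4rJ$. We apply \eqref{lin2} to an orthonormal basis of that space and use $\|q\|\le C\|g\|^2$.

It remains to make three corrections. First,
\[
\E\int_T^\infty e^{-\alpha t}(K*\dd M^T)^2\dd t\le C\int_0^\infty ue^{-\alpha u}K(u)^2\dd u\le C\|g\|^2 .
\]
After expansion of $g$ in an orthonormal basis, the range $t>T$ therefore contributes $O_P(J)\|g\|^2$ in case (i) and $O_P(\sqrt n)\|g\|\|g'\|$ in case (ii).

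Second, $\|K*\dd U-K*\dd M\|_T\le C\|g\|$, because $|\int_0^tK|\le C\|g\|e^{\gamma t}$. By \eqref{lin1} and a basis expansion, $\|K*\dd M\|_T\le O_P(\sqrt{nT})\|g\|$. Passing from $M$ to $U$ thus costs $O_P(\sqrt{nT})\|g\|\|g'\|$.

Third, in case (ii) we replace $(\bar v/W)e^{-\alpha t}$ by $v_t$. The difference is at most $O_P(1)e^{-(\alpha+c)t}$ by \eqref{weights}. By \eqref{lin1} and a basis expansion, the cost is $O_P(\sqrt n)\|g\|\|g'\|$.
\end{proof}

This gives a pathwise version of \cite[Lemmas 6 and 8]{M}: the innovations alone keep the design matrix nondegenerate.

\begin{lemma}\label{lem5}
Uniformly in $g\in S_J$, w.h.p.,
\[
\sqrt T\|g\|+\|H_g*\dd U\|_T+\|\ell(g)^\tr Z\|_T\le O_P(1)\,\|Y_g\|_T .
\]
In particular, $\Delta$ is invertible w.h.p.
\end{lemma}

\begin{proof}
The second identity in \eqref{innov} and Young's inequality give
\[
\|g*\dd U\|_T\le(1+R)\|Y_g\|_T .
\]
Since $J=o(T)$ and $|g|_\alpha^2\ge e^{-\alpha A}\|g\|^2$, Lemma \ref{lem4}(i) gives $\sqrt T\|g\|\le O_P(1)\|g*\dd U\|_T$. By the Cauchy--Schwarz inequality and \eqref{lin1},
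\[
\|(H_g-g)*\dd U\|_T^2\le\|g\|^2\int_0^A\|\kappa(\cdot,v)*\dd U\|_T^2\,\dd v=O_P(T)\|g\|^2 .
\]
This bounds the first two terms. The third is bounded by Lemma \ref{lem1}(ii) and the triangle inequality.
\end{proof}

We now study the growing part $Z$. The first step is to show that no explosive mode has a very small amplitude.

\begin{lemma}\label{lem6}
For a root $z=z_j$ with $\Re z\ge\alpha/2$, put $\zeta(z)=\int_0^Te^{-zs}\,\dd U_s$. Then $|\zeta(z)|\ge T^{-C}$ w.h.p.
\end{lemma}

\begin{proof}
Put $t_1=\log T$ and $W'=|m^{-1}\int_{[0,t_1]}e^{-\alpha s}\dd U_s|$, and let $\mathcal F$ be the history up to $t_1$. We have $\E|W'-W|\le Ce^{-ct_1}$. So $1/W'=O_P(1)$, and \eqref{l2} gives $\E|e^{-\alpha s}\lambda(s)-W'|\le Ce^{-ct_1}$ for $s\ge t_1$.

Let $\varphi(s)=b^{-1}\Re e^{-z(s-t_1)}$, with $b>0$ chosen so that $\int_{t_1}^T\varphi^2e^{\alpha s}\dd s=1$. Because $z$ stays bounded, $b\ge ce^{\alpha t_1/2}$. Also $|\varphi|\le1/b$. Put $Q_t=\int_{(t_1,t]}\varphi\,\dd M$. Then $\Re(e^{zt_1}\zeta(z))=b(Q_T+y)$ with an $\mathcal F$-measurable $y$. Hence $|\zeta(z)|\ge T^{-C}|Q_T+y|$.

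For real $\theta$, apply It\^o's formula to the bounded process
\[
\exp\Big(\ii\theta Q_t-\frac{\theta^2W'}2\int_t^T\varphi^2e^{\alpha s}\dd s\Big),\qquad t_1\le t\le T.
\]
This gives
\begin{align*}
\E\Big|\E[e^{\ii\theta Q_T}\mid\mathcal F]-e^{-\theta^2W'/2}\Big|
&\le\E\int_{t_1}^T\big(\theta^2\varphi^2|\lambda-W'e^{\alpha s}|+|\theta\varphi|^3\lambda\big)\dd s\\
&\le C\big(\theta^2e^{-ct_1}+|\theta|^3/b\big).
\end{align*}
Esseen's inequality \cite[Chapter 1]{Pe} bounds the probability of any interval of length $2\varepsilon$ by $C\varepsilon$ times the integral of the modulus of the characteristic function over $[-1/\varepsilon,1/\varepsilon]$. For each fixed $\varepsilon>0$ we obtain
\[
\P(|Q_T+y|\le\varepsilon\mid\mathcal F)\le C\varepsilon/\sqrt{W'}+o_P(1).
\]
Therefore $|Q_T+y|>1/T$ w.h.p.
\end{proof}

Put $B=\Lambda-(\alpha/2)\mathrm{Id}$ and $\dd V_s=e^{-\alpha s/2}\dd U_s$. Then
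\begin{equation}\label{tilt}
e^{-\alpha t/2}Z(t)=\int_{[0,t)}e^{B(t-s)}e_1\,\dd V_s,\qquad
\E\Big|\int_0^TF\,\dd V\Big|^2\le CT\sup|F|^2
\end{equation}
for every deterministic vector or matrix valued function $F$.

\begin{lemma}\label{lem7}
\begin{itemize}
\item[(i)] Uniformly in $y\in\R^k$, w.h.p.,
\[
\Big|\int_0^Tw_t\,y^\tr Z(t)\,\dd M_t\Big|\le O_P\big((\log T)^{(k+1)/2}\big)\big(\|y^\tr Z\|_T+|y|\big).
\]
\item[(ii)] If $\Re z_j\ge\alpha/2+c$ for all $j$, then w.h.p.\ $|y^\tr e^{BT}|\le T^C\|y^\tr Z\|_T$ for all $y$.
\end{itemize}
\end{lemma}

\begin{proof}
At least one of the $k+1$ intervals $((\log T)^j/T,(\log T)^{j+1}/T]$, $1\le j\le k+1$, contains no real part of an eigenvalue of $B$. Put $D=(\log T)^j$ for such a $j$. We call an eigenvalue slow if its real part is at most $D/T$, and fast otherwise. Let $\Pi$ and $\Pi'$ be the spectral projections for the slow and the fast eigenvalues.

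By Cramer's rule, $|(z-B)^{-1}|\le CT^k$ for bounded $z$ at distance at least $1/T$ from the spectrum. We integrate over rectangles with right side on $\Re z=(D+1)/T$ and with left side on $\Re z=(D\log T-1)/T$, respectively. Since $D\ge\log T$, this gives
\begin{equation}\label{proj}
|e^{Bu}\Pi|\le e^{CD},\qquad |e^{-Bu}\Pi'|\le T^Ce^{-uD\log T/T}\qquad(0\le u\le T).
\end{equation}

We rescale the fast coordinates by a deterministic matrix. Put
\[
X(t)=\begin{pmatrix}\Pi Z(t)\\ e^{-BT}\Pi'Z(t)\end{pmatrix},\qquad
y'=(e^{BT}\Pi')^\tr y,\qquad \theta=\begin{pmatrix}y\\y'\end{pmatrix}.
\]
The process $X$ is predictable and $y^\tr Z=\theta^\tr X$. By \eqref{tilt} and \eqref{proj}, $\|X\|_T\le e^{CD}$ w.h.p.

Next we bound $y'$. Put $\Xi=\int_0^Te^{-Bs}\Pi'\,\dd V_s$. This matrix commutes with $B$. For $T-1\le t\le T$,
\[
e^{-\alpha t/2}y^\tr\Pi'Z(t)=y'^\tr\Xi\,e^{B(t-T)}e_1-y'^\tr e^{B(t-T)}\int_{[t,T]}e^{-Bs}\Pi'e_1\,\dd V_s .
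\]
By \eqref{tilt} and \eqref{proj}, the second moment of the last integral is smaller than every power of $1/T$. The vectors $\Lambda^je_1$ span $\R^k$ and $B$ converges, so $\int_{-1}^0(x^\tr e^{Bu}e_1)^2\dd u\ge c|x|^2$ for all $x$. Hence, for each fixed $C'$, w.h.p.,
\[
\|y^\tr\Pi'Z\|_T\ge c|\Xi^\tr y'|-T^{-C'}|y'|\qquad\text{for all }y .
\]
The vector $y'$ lies in the range of $\Pi'^\tr$. On this space $\Xi^\tr$ has the eigenvalues $\zeta(z_j)$, where $z_j-\alpha/2$ runs over the fast eigenvalues. By Lemma \ref{lem6} its determinant there is at least $T^{-C}$ in modulus, and $|\Xi|\le T^C$ w.h.p. So its smallest singular value there is at least $T^{-C}$. We conclude that w.h.p.
\begin{equation}\label{fast}
|y'|\le T^C\|y^\tr\Pi'Z\|_T\qquad\text{for all }y .
\end{equation}
Under the condition of (ii) we have $\Pi'=\mathrm{Id}$, and \eqref{fast} is the claim. In general, \eqref{fast} and $\|\Pi Z\|_T\le e^{CD}$ give, for some constant $C_1$,
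\begin{equation}\label{theta}
|\theta|\le e^{C_1D}\big(\|y^\tr Z\|_T+|y|\big).
\end{equation}

We finish with a continuous time form of the recursion in \cite{LW82}. Put
\[
S_t=\int_0^twX\,\dd M,\qquad \Gamma_t=e^{-2C_1D}\mathrm{Id}+\int_0^twXX^\tr\dd s,\qquad Q_t=S_t^\tr\Gamma_t^{-1}S_t .
\]
The matrix $\Gamma_t^{-1}$ is continuous and decreasing. By the product rule, $Q_t$ is at most a local martingale plus
\[
Q'_t=\int_0^tw^2X^\tr\Gamma^{-1}X\,\lambda\,\dd s\le L\int_0^twX^\tr\Gamma^{-1}X\,\dd s=L\log\frac{\det\Gamma_t}{\det\Gamma_0}.
\]
By \eqref{weights} and the bound on $\|X\|_T$ we have $Q_T'=O_P(D)$. Localization and Lenglart's inequality give $Q_T=O_P(D)$. Finally,
\[
|\theta^\tr S_T|^2\le Q_T\,\theta^\tr\Gamma_T\theta\le O_P(D)\big(\|y^\tr Z\|_T^2+e^{-2C_1D}|\theta|^2\big).
\]
Together with \eqref{theta} and $D\le(\log T)^{k+1}$, this proves (i).
\end{proof}

We can now prove the theorems. The bias is controlled by comparing $\hat\mu$ with a spline that has the same growing modes as $\mu$.

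\begin{proof}[Proof of Theorem \ref{thm1}]
Take a best uniform approximation of $\mu$ in $S_J$ and correct it with Lemma \ref{lem1}(iv). This gives $\mu_J\in S_J$ with
\[
\|\mu-\mu_J\|_\infty\le CJ^{-\beta},\qquad \ell(\mu-\mu_J)=0 .
\]
Lemma \ref{lem1}(ii) and \eqref{lin1} yield $\|Y_{\mu-\mu_J}\|_T=O_P(\sqrt TJ^{-\beta})$. Put $\hat g=\hat\mu-\mu_J$. When $\Delta$ is invertible, the normal equations say that for all $g\in S_J$
\begin{equation}\label{normal}
\int_0^TwY_{\hat g}Y_g\,\dd t=\int_0^TwY_{\mu-\mu_J}Y_g\,\dd t+\nu\int_0^TwY_g\,\dd t+\int_0^TwY_g\,\dd M .
\end{equation}
By \eqref{weights} and the Cauchy--Schwarz inequality, the first two terms on the right are at most $O_P(\sqrt TJ^{-\beta}+1)\|Y_g\|_T$.

We split the third term according to Lemma \ref{lem1}(ii). Applying \eqref{lin2} to the kernels $H_{\psi_j}$ gives
\[
\Big|\int_0^Tw\,(H_g*\dd U)\,\dd M\Big|\le O_P(\sqrt{JT})\|g\| .
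\]
The part with $\ell(g)^\tr Z$ is bounded by Lemma \ref{lem7}(i), and $(\log T)^{k+1}=o(J)$ by (A3). By Lemma \ref{lem5}, both parts are $O_P(\sqrt J)\|Y_g\|_T$, uniformly in $g\in S_J$. We take $g=\hat g$ and use \eqref{weights} on the left of \eqref{normal}. The result is
\begin{equation}\label{pred}
\|Y_{\hat g}\|_T=O_P\big(\sqrt TJ^{-\beta}+\sqrt J\big).
\end{equation}
The theorem follows from Lemma \ref{lem5}.
\end{proof}

For the lower bound we use perturbations that leave the roots $z_1,\dots,z_k$ in place.

\begin{proof}[Proof of Theorem \ref{thm2}]
Consider two parameters with intensities $\lambda$ and $\lambda'$, whose ratio is bounded above and below by constants. Under the first law, the log likelihood ratio is
\[
\log\frac{\dd\P}{\dd\P'}=\int_0^T\log\frac\lambda{\lambda'}\,\dd M+\int_0^T\Big(\lambda\log\frac\lambda{\lambda'}-\lambda+\lambda'\Big)\dd t .
\]
The second term and the predictable variation of the first are at most $C\int_0^T(\lambda-\lambda')^2/\lambda\,\dd t$. By \eqref{weights} and Lenglart's inequality,
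\begin{equation}\label{lr}
\|\lambda-\lambda'\|_T^2=O_P(b_T)\quad\text{implies}\quad\log\frac{\dd\P}{\dd\P'}=O_P(1+b_T).
\end{equation}
If only the baselines differ, we can take $b_T=1$. The two sequences of laws are then contiguous, so $\nu$ has no consistent estimator.

Now let $p_0$ be the polynomial $p$ of $\mu_0$. Choose an interval $[u_0,u_0+b]$ on which $\mu_0\ge c$, and a nonzero $\phi\in C_c^\infty(0,1)$. Put $n=\lceil T^{1/(2\beta+1)}\rceil$ and
\[
g_j=(b/n)^k\,p_0(\partial)\Big[\phi\big(n(\cdot-u_0)/b-j+1\big)\Big],\qquad1\le j\le n .
\]
These functions have disjoint supports, and $\tilde g_j/p_0$ is entire. The leading term of $g_j$ is a rescaled copy of $\phi^{(k)}$, and the other terms carry a factor $O(1/n)$. So $\|g_j\|^2\asymp1/n$, and the derivative of $g_j$ of any fixed order $l$ is $O(n^l)$. For $\eta\in\{0,1\}^n$ put
\[
\mu^\eta=\mu_0+\epsilon n^{-\beta}\sum_j\eta_jg_j .
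\]
If $\epsilon$ is below a small constant and $T$ is large, then $(\nu,\mu^\eta)\in\mathcal M$, $\|\mu^\eta-\mu_0\|_\infty\le\varepsilon$ and $|\mu^\eta-\mu_0|\le\mu_0/2$.

The $k$ zeros of $p_0$ are roots for $\mu^\eta$. By Rouch\'e's theorem there are no others in $\Re z>\gamma$. So the map $\ell$ of $\mu^\eta$ annihilates $\mu^\eta-\mu_0$. Lemma \ref{lem1}(ii) and \eqref{lin1} give, under $\P_\eta=\P_{\nu,\mu^\eta}$,
\[
\|Y_{\mu^\eta-\mu_0}\|_T^2=O_P(T\epsilon^2n^{-2\beta})=O_P(\epsilon^2n),
\]
uniformly in $\eta$ and $\epsilon$. By \eqref{lr} we can fix $\epsilon$ so small that, for large $T$ and all $\eta$,
\[
\P_\eta\big(\dd\P_\eta/\dd\P_{\nu,\mu_0}>2^{n/16}\big)\le\varepsilon .
\]

By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Ts}, there are at least $2^{n/8}$ vectors $\eta$ with mutual Hamming distances at least $n/8$. The corresponding kernels are at mutual distance at least $2cT^{-\beta/(2\beta+1)}$. For any estimator, the events $\mathcal A_\eta=\{\|\check\mu-\mu^\eta\|<cT^{-\beta/(2\beta+1)}\}$ are therefore disjoint. They satisfy
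\[
\P_\eta(\mathcal A_\eta)\le\varepsilon+2^{n/16}\P_{\nu,\mu_0}(\mathcal A_\eta).
\]
Averaging over $\eta$ shows that $\min_\eta\P_\eta(\mathcal A_\eta)\le\varepsilon+2^{-n/16}$.
\end{proof}

From now on $(\nu,\mu)$ is fixed and (A4) holds. We choose $\gamma$ so close to $\alpha/2$ that no root has real part in $[\gamma,\alpha/2]$. By Lemma \ref{lem1}(iii) and Plancherel's theorem, $G$ is the kernel of $\ell$ and $\mathcal I(g)=|H_g|_\alpha^2$ on $G$. Since $c\le|a|\le C$ on the line $\Re z=\alpha/2$, the norm $\mathcal I^{1/2}$ is equivalent to $\|\cdot\|$ on $G$. By Lemma \ref{lem1}(iv), the space $G\cap C_c^\infty(0,A)$ is dense in $G$, and every element of $G$ is a limit of elements of $G\cap S_J$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g^*\in G$ be the Riesz representer defined by $\langle H_g,H_{g^*}\rangle_\alpha=\int fg$ for $g\in G$. Then $\mathcal I(g^*)=\sigma^2(f)$. Let $g^*_J$ be the projection of $g^*$ on $G\cap S_J$ in the norm $\mathcal I^{1/2}$. Then $g^*_J\to g^*$. Write $Y^*=Y_{g^*_J}=H_{g^*_J}*\dd U$ and $y=\ell(\hat g)$.

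By \eqref{pred}, (A4) and Lemma \ref{lem5},
\[
\|\hat g\|=O_P(\sqrt{J/T}),\qquad\|y^\tr Z\|_T=O_P(\sqrt J).
\]
Lemma \ref{lem7}(ii) gives $|y^\tr e^{BT}|\le T^C$ w.h.p. Since $|e^{-Bu}|\le Ce^{-cu}$, it follows that $y=O_P(e^{-cT})$. If $\sigma(f)=0$, then $f$ is orthogonal to $G$. In that case $\int f(\mu-\mu_J)=0$, and $\int f\hat g$ is a fixed linear function of $y$. This proves the second claim in (i).

For the first claim we take $g=g^*_J$ in \eqref{normal}. By \eqref{tilt},
\[
e^{-\alpha t/2}y^\tr Z(t)=y^\tr e^{BT}\int_{[0,t)}e^{-B(T-t+s)}e_1\,\dd V_s .
\]
So the range $t\le T-(\log T)^2$ contributes $o_P(1/T)$ to $\|y^\tr Z\|_T$. By \eqref{lin1}, the remaining range contributes $O_P(\log T)$ to $\|Y^*\|_T$, while $\|Y^*\|_T=O_P(\sqrt T)$. Hence
\[
\int_0^Tw\,(y^\tr Z)\,Y^*\dd t=O_P(\sqrt J\log T)=o_P(\sqrt T).
\]
By Lemma \ref{lem4}(ii) and $J=o(\sqrt T)$, the left side of \eqref{normal} is therefore $\alpha T\langle H_{\hat g},H_{g^*_J}\rangle_\alpha+o_P(\sqrt T)$. By Lemma \ref{lem1}(iv), $\hat g$ is within distance $C|y|$ of $G\cap S_J$. Thus the inner product equals $\int f\hat g+O(|y|)$.

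On the right of \eqref{normal}, the first term is $O_P(TJ^{-\beta})=o_P(\sqrt T)$. The second is $O_P(1)$, by \eqref{weights} and $\E|Y^*(t)|\le Ce^{\alpha t/2}$. Also $\int f(\mu_J-\mu)=o(T^{-1/2})$. We arrive at
\[
\sqrt T\int f(\hat\mu-\mu)=\frac1{\alpha\sqrt T}\int_0^TwY^*\,\dd M+o_P(1).
\]
The jumps of this martingale are at most $C\|g^*_J\|_\infty/\sqrt T\le C\sqrt{J/T}$. By Lemma \ref{lem4}(ii) with $v=w^2\lambda$ and $n=1$, its predictable variation is $\mathcal I(g^*_J)+o_P(1)$, which tends to $\sigma^2(f)$. The martingale central limit theorem completes the proof of (i).

For (ii), fix a nonzero $g\in G\cap C_c^\infty(0,A)$. Then $|g|\le C\mu$, and for fixed $\theta$ the kernel $\mu+\theta g/\sqrt T$ is admissible when $T$ is large. Put $x_t=\theta Y_g(t)/(\sqrt T\lambda(t))$, so that $|x_t|\le C/\sqrt T$. The log likelihood ratio with respect to $\mu$ is
\[
\int_0^T\log(1+x)\,\dd N-\int_0^Tx\lambda\,\dd t=\int_0^Tx\,\dd M-\frac{1+O(T^{-1/2})}2\int_0^Tx^2\,\dd N .
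\]
Lemma \ref{lem4}(ii) with $v=1/\lambda$ gives $\int_0^Tx^2\lambda\,\dd t\to\theta^2\mathcal I(g)$ in probability. Hence $\int x\,\dd M\to\mathcal N(0,\theta^2\mathcal I(g))$. The predictable variation of $\int x^2\dd M$ is $O_P(1/T)$, so $\int x^2\dd N\to\theta^2\mathcal I(g)$.

The submodel is thus locally asymptotically normal with information $\mathcal I(g)$. By H\'ajek's theorem \cite[Section II.12]{IH}, the local asymptotic minimax quadratic risk for $\theta$ in such a model is at least $1/\mathcal I(g)$. For our functional this gives the bound $(\int fg)^2/\mathcal I(g)$. The supremum over $g$ is $\sigma^2(f)$.
\end{proof}

It remains to compute the variance. We identify $G$ with a space of entire functions of the type studied in \cite{Br}, whose reproducing kernel is explicit.

\begin{proof}[Proof of Corollary \ref{cor1}]
The limit follows from Theorem \ref{thm3} and $\log N_T/T\to\alpha$. The variance is positive because the constant function is not a linear combination of functions $u^le^{-z_ju}$.

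Put $s_j=z_j-\alpha/2$ and
\begin{gather*}
b(s)=a(\alpha/2+s),\qquad \mathcal B(s)=\prod_{j=1}^k\frac{s-s_j}{s+s_j},\\
E(s)=e^{-As}b(-s)\mathcal B(s),\qquad \Theta=E/b .
\end{gather*}
The function $E$ is entire. In the right half-plane, the functions $b/\mathcal B$, $\mathcal B/b$ and $e^{-As}b(-s)$ are bounded and analytic. The $s_j$ are closed under conjugation, so $|\Theta|=1$ on the imaginary axis. Thus $\Theta$ is an inner function. Let $H^2$ be the Hardy space of the right half-plane, with squared norm $(2\pi)^{-1}\int|F(\ii\omega)|^2\dd\omega$.

We claim that $g\mapsto F(s)=\tilde g(\alpha/2+s)/b(s)$ maps the complexification of $G$, with the norm $\mathcal I^{1/2}$, isometrically onto $H^2\ominus\Theta H^2$. By the Paley--Wiener theorem, a square integrable function $\varphi$ on the imaginary axis is the transform of a function on $[0,A]$ if and only if both $\varphi(s)$ and $e^{-As}\varphi(-s)$ are in $H^2$. Put $F=\varphi/b$. Then $F\in H^2$ if and only if $\varphi\in H^2$ and $\varphi$ vanishes at the $s_j$ with multiplicity. Moreover,
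\[
e^{-As}\varphi(-s)=\frac{b(s)}{\mathcal B(s)}\,\Theta(s)F(-s).
\]
This lies in $H^2$ if and only if $\Theta(s)F(-s)$ does, that is, if and only if $F$ is orthogonal to $\Theta H^2$. The claim follows.

For $x>0$, evaluation at $x$ is represented on $H^2\ominus\Theta H^2$ by the function $(1-\Theta(x)\Theta(s))/(s+x)$. Its squared norm is $(1-\Theta(x)^2)/(2x)$. With $f_x(u)=e^{-(\alpha/2+x)u}$ we obtain
\[
2x\,\sigma^2(f_x)=b(x)^2-E(x)^2 .
\]
Since $\sigma^2$ is a bounded quadratic form on $L^2[0,A]$, both sides are analytic in $x\in\R$. The identity therefore also holds at $x=-\alpha/2$, where $f_x=1$ and $b(x)=1-R$. At this point the pole of the first factor of $\mathcal B$ cancels the zero of $b(-s)$, and $a'(\alpha)=m$ gives
\[
|E(-\alpha/2)|=e^{\alpha A/2}\,\alpha m\prod_{j=2}^k\Big|\frac{z_j}{z_j-\alpha}\Big| .
\]
This is the stated formula.
\end{proof}

\end{document}
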